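\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Reachable states in several dimensions]{Reachable states and a characterization of balls \\ for the heat equation in several dimensions}
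\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the temperatures that can be produced in a bounded domain of $\RR^N$ by acting on its whole boundary. For intervals and balls they are known to be, up to boundary regularity, the holomorphic functions on a certain domain of $\CC^N$.
\par
We give a description with the same precision for every bounded domain. A function is reachable near a compact set if and only if it is a finite sum of functions holomorphic on sets of the form $\{x+i\eta:|\eta|<\dist(x,F)\}$, where $F$ is closed, convex and disjoint from that compact set.
\par
We then prove that, for $N\ge2$, the description by a single complex domain is valid only for balls. Every other bounded domain admits an explicit rational counterexample. The proofs split the boundary action into pieces, each of which is governed by the distance to its own support, as in a recent extension of Varadhan's formula.
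\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to identify the states that the heat equation can reach by boundary control in a general domain. The second is to show that the answer known for balls characterizes them.

\subsection{The reachable space}
Let $\Om\subset\RR^N$ be a bounded domain, for the moment of class $C^2$, and let $T>0$. Consider the problem
\begin{equation}\label{control}
u_t=\Delta u \ \mbox{ in } \Om\times(0,T),\quad u=0 \ \mbox{ on } \Om\times\{0\},\quad u=f \ \mbox{ on } \pa\Om\times(0,T).
\end{equation}
The \textit{reachable space} $\cR_T(\Om)$ consists of the states $u(\cdot,T)$ obtained as $f$ varies in $L^2(\pa\Om\times(0,T))$.

The problem of describing this space goes back at least to Fattorini and Russell \cite{FR}, and it is solved for an interval. Reachable states are holomorphic in the square that has the interval as a diagonal \cite{MRR}, and functions holomorphic near the closed square are reachable \cite{DE}. More precisely, $\cR_T(\Om)$ is the sum of the Bergman spaces of two sectors, one for each endpoint \cite{HKT,Or,KNT}. By a theorem on separation of singularities, this sum is the Bergman space of the square \cite{HO}.

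In several dimensions, the closest work is that of Strohmaier and Waters \cite{SW}. Set
$$
\cE(\Om)=\{x+i\eta\in\CC^N: x\in\Om,\ |\eta|<\dist(x,\pa\Om)\},
$$
write $\cO(X)$ for the functions holomorphic in a neighborhood of $X$, and consider the inclusions
\begin{equation}\label{sandwich}
\cO\bigl(\ol{\cE(\Om)}\bigr)\subset\cR_T(\Om)\subset\cO\bigl(\cE(\Om)\bigr).
\end{equation}
They proved that final states extend to $\cE(\Om)$ for all bounded Lipschitz domains, and that $\cE(\Om)$ cannot be enlarged. They also proved the first inclusion when $\Om$ is a ball. Lower order and semilinear terms were then treated, again in a ball, by Ervedoza and Tendani-Soler \cite{ET}. To our knowledge, it has remained open whether \eqref{sandwich} holds for other domains and, if not, what should replace it. We answer both questions.

\subsection{Varadhan's formula with non-constant boundary values}
When $f\equiv1$, Varadhan's work \cite{Va} shows that $-4t\log u(x,t)$ tends to $\dist(x,\pa\Om)^2$ as $t\to0^+$. Berti, Magnanini and Marini \cite{BMM} proved that, for non-negative stationary data, the relevant distance is the intrinsic distance to the set where $f>0$. They handle data of variable sign by splitting them into two parts and applying their formula to each. The points at which the two distances agree are the delicate ones.

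A similar splitting appears here in the complex domain. For a closed set $F\subset\RR^N$, put
$$
\cW(F)=\{x+i\eta\in\CC^N:|\eta|<\dist(x,F)\},
$$
so that $\cE(\Om)=\cW(\RR^N\setminus\Om)$. The heat produced by sources in $F$ is holomorphic in $\cW(F)$, by a complex form of the upper bound in Varadhan's formula. If we split the action of the boundary, each piece therefore extends \textit{beyond} $\cE(\Om)$. The second inclusion in \eqref{sandwich} discards this information. It turns out that the information is both essential and sufficient.

\subsection{A description of the reachable states}
Let $K\subset\RR^N$ be compact and non-empty, and let $h$ be defined near $K$. We write $h\in\cR(K)$ if there are an open set $U\supset K$, a number $\tau>0$, and a function $u\in C(U\times(-\tau,0])$, caloric for $t<0$, such that $u(\cdot,0)=h$ in $U$.

\begin{thm}[Reachable states]\label{thm:description}
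Let $N\ge1$ and let $K\subset\RR^N$ be compact. The following are equivalent:
\begin{enumerate}[(i)]
\item $h\in\cR(K)$;
\item $h=h_1+\dots+h_m$ near $K$, where $h_j\in\cO(\cW(F_j))$ and the $F_j$ are closed convex sets disjoint from $K$;
\item the same holds with closed balls $F_j$.
\end{enumerate}
If $K$ is convex, they are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $h=h_1+\dots+h_m$ near $K$, where $h_j\in\cO(\cE(B^j))$ and the $B^j$ are open balls containing $K$.
\end{enumerate}
\end{thm}

\begin{cor}[Boundary control]\label{cor:control}
Every function that satisfies (ii) with $K=\ol\Om$ belongs to $\cR_T(\Om)$, for all $T>0$. Conversely, every element of $\cR_T(\Om)$ satisfies (ii) for all compact sets $K\subset\Om$.
\end{cor}

This determines $\cR_T(\Om)$ up to an arbitrarily thin boundary layer, which is the precision of \cite{DE} for intervals and of \cite{SW} for balls. We do not address the exact boundary regularity that corresponds to $L^2$ controls.

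\subsection{Rigidity results}
For an interval, the sums in Theorem \ref{thm:description} can be recognized from their domain of holomorphy alone. For $N\ge2$ this is exceptional.

\begin{thm}[Only balls]\label{thm:balls}
Let $N\ge2$ and let $\Om\subset\RR^N$ be a bounded domain, with no regularity assumption. If $\Om$ is not a ball, there are $p\in\Om$, $\beta>0$ and a compact set $K\subset\Om$ such that
$$
h(x)=\frac1{|x-p|^2+\beta}
$$
extends holomorphically to a neighborhood of $\ol{\cE(\Om)}$, but $h\notin\cR(K)$.
\par
In particular, \eqref{sandwich} holds if and only if $\Om$ is a ball.
\end{thm}

Thus $h$ is not the final state of any caloric function in $\Om$, whatever its initial and boundary values. Known reachability results for semilinear equations \cite{LR,ET} work in spaces of holomorphic functions, where states can be multiplied. That property is also lost.

\begin{thm}[Products]\label{thm:products}
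Let $N\ge2$ and let $\Om\subset\RR^N$ be a bounded domain of class $C^1$. Then $\cR(\ol\Om)$ is closed under multiplication if and only if $\Om$ is a ball. If $\Om$ is not a ball, there are $h_1,h_2\in\cR(\ol\Om)$ and a compact set $K\subset\Om$ such that $h_1h_2\notin\cR(K)$.
\end{thm}

Section \ref{sec:notations} contains the splitting lemma. Theorem \ref{thm:description} and its corollary are proved in Section \ref{sec:description}, and the rigidity results in Section \ref{sec:rigidity}. Three classical theorems that we need are stated in Appendix \ref{app}.

\section{General assumptions and notations}\label{sec:notations}

\subsection{The sets $\cW(F)$}
Functions are complex valued, and a domain is a connected open set. We denote by $B_\rho$ and $\BB_\rho$ the open Euclidean balls of radius $\rho$ about the origin of $\RR^N$ and of $\CC^N$. For $z,w\in\CC^N$ we put $z\cdot w=\sum z_jw_j$, $z^2=z\cdot z$, and $z=(z',z_N)$.

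If $z=x+i\eta$ and $y\in\RR^N$, then $\re(z-y)^2=|x-y|^2-|\eta|^2$. Hence
$$
\cW(F)=\{z\in\CC^N:\re(z-y)^2>0 \mbox{ for all } y\in F\},
$$
with $\cW(\varnothing)=\CC^N$. The heat kernel $\Phi(z,t)=(4\pi t)^{-N/2}e^{-z^2/4t}$ satisfies
\begin{equation}\label{varadhan}
\sup_{y\in F}|\Phi(z-y,t)|=(4\pi t)^{-N/2}\exp\Bigl(-\frac{\dist(x,F)^2-|\eta|^2}{4t}\Bigr),\quad t>0.
\end{equation}
We set $\Phi=0$ for $t\le0$, and $*$ denotes convolution in space and time.

\subsection{The control problem}
We use only two properties of \eqref{control}.
\begin{enumerate}[(a)]
\item Its solutions are smooth in $\Om\times(0,T]$.
\item A function that is smooth and caloric near $\ol\Om\times[0,T]$, and vanishes at $t=0$, is the solution corresponding to its own boundary values.
\end{enumerate}
Corollary \ref{cor:control} therefore holds for any class of domains and controls with these properties, Neumann controls included.

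\subsection{Splitting the sources}
Item (ii) below is a standard use of Jones's fundamental solution (compare \cite{Li}).

\begin{lem}\label{lem:splitting}
Let $h\in\cR(K)$ and let $V\supset K$ be open.
\begin{enumerate}[(i)]
\item There is a compact set $S\subset V\setminus K$ with the following property. If closed sets $F_1,\dots,F_m$ cover $S$, then $h=h_1+\dots+h_m$ near $K$, with $h_j$ holomorphic in $\cW(F_j\cap S)$, and hence in $\cW(F_j)$.
\item For every $T>0$ there are an open set $U'\supset K$ and a smooth caloric function $v$ in $U'\times\RR$ such that $v=0$ for $t\le0$ and $v(\cdot,T)=h$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$, $U$, $\tau$ be as in the definition of $\cR(K)$, and fix $b>0$ with $2b<\min(\tau,T)$. Take $\chi\in C_0^\infty(U\cap V)$ equal to $1$ near $K$. Take a smooth function $\vartheta(t)$ equal to $0$ for $t\le-2b$ and to $1$ for $t\ge-b$. For $t<0$ we have $(\pa_t-\Delta)(\chi\vartheta u)=\phi+\psi$, where
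$$
\phi=-\vartheta\,(2\nabla\chi\cdot\nabla u+u\,\Delta\chi),\qquad \psi=\chi\,\vartheta'u.
$$
Extend $\phi$ and $\psi$ by zero for $t\ge0$, and put $S=\supp\nabla\chi$. By interior estimates, $\phi$ is bounded, and its support lies in $S\times[-2b,0]$. The function $\psi$ is smooth, with compact support in $\{-2b\le t\le-b\}$. Duhamel's formula and continuity at $t=0$ give
$$
\chi h=(\Phi*\phi)(\cdot,0)+(\Phi*\psi)(\cdot,0).
$$

(i) The last term is entire. Write $S$ as a disjoint union of Borel sets $S_j\subset F_j$. By \eqref{varadhan}, the integral
$$
h_j(z)=\int_0^{2b}\int_{S_j}\Phi(z-y,t)\,\phi(y,-t)\,dy\,dt
$$
converges locally uniformly in $\cW(F_j\cap S)$. We conclude by adding the entire term to $h_1$.

(ii) Let $J$ be a fundamental solution supported in $\{0\le t\le b/2\}$ (Theorem \ref{thm:jones}), and set $w=\Phi*(\phi+\psi)-J*\psi$. Then $w_t-\Delta w=\phi$, so $w$ is smooth and caloric for $x\notin S$ and all $t$. Also, $w=0$ for $t<-2b$, and $J*\psi=0$ for $t>-b/2$. We take $v(x,t)=w(x,t-T)$.
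\end{proof}

\section{The reachable states in a general domain}\label{sec:description}

Lemma \ref{lem:splitting} gives the necessity of the conditions in Theorem \ref{thm:description}. For the sufficiency, we write a function of $\cO(\cW(F))$ as a superposition of Gaussians centered in $F$, multiplied by factors that are holomorphic in a very large ball.

\subsection{The case of a ball}
The next lemma, and the idea of proving it by a rotation to imaginary space, are due to Strohmaier and Waters \cite{SW}. We include a short argument.

\begin{lem}\label{lem:ball}
If $h\in\cO(\ol{\cE(B_\rho)})$, then $h\in\cR(K)$ for every compact set $K\subset B_\rho$.
\end{lem}

\begin{proof}
The set $\cE(B_\rho)=\{|x|+|\eta|<\rho\}$ is convex. For $t>0$, define
$$
v(z,t)=(4\pi t)^{-N/2}\int_{B_\rho}e^{(z-iy)^2/4t}\,h(iy)\,dy.
$$
Then $v(x,-t)$ is caloric for $t<0$. For $z\in\cE(B_\rho)$, put
$$
A(y)=\frac{|y|}{\rho}\,z-iy,\qquad j(y)=1+\frac{i\,z\cdot y}{\rho\,|y|}.
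$$
If $y\in B_\rho\setminus\{0\}$, the point $z-A(y)$ lies on the segment from $z$ to $i\rho y/|y|$. We claim that
$$
v(z,t)=(4\pi t)^{-N/2}\int_{B_\rho}e^{A(y)^2/4t}\,h(z-A(y))\,j(y)\,dy.
$$
Indeed, both sides are holomorphic in $z$. They agree for $z=i\eta$, because $y\mapsto y+(1-|y|/\rho)\eta$ is a bi-Lipschitz bijection of $B_\rho$ with Jacobian $j$.

Now $A$ and $j$ are homogeneous in $y$, of degrees $1$ and $0$, and
$$
\re A(y)^2\le-\rho^{-2}\bigl[(\rho-|\eta|)^2-|x|^2\bigr]\,|y|^2 .
$$
After rescaling $y$ by $\sqrt t$, we see that $v(z,t)\to I(z)h(z)$ locally uniformly as $t\to0^+$, where $I(z)=(4\pi)^{-N/2}\int_{\RR^N}e^{A^2/4}j\,dy$. The function $I$ is holomorphic, and the change of variables $y\mapsto y-|y|\eta/\rho$ gives $I(i\eta)=1$. Thus $I\equiv1$.
\end{proof}

\subsection{Gaussians with a holomorphic factor}

\begin{lem}\label{lem:gaussian}
Let $0<\de\le1\le D$ and $G=\{x\in\RR^N:\de<|x|<D\}$. There are $R>D$ and $C>0$, depending only on $N,\de,D$, with the following property. If $\si\ge0$, $E\in\cO(\BB_R)$ and $|E|\le1$, then
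$$
e^{-\si|x|^2}E(x)=u(x,0)+g(x)\quad\mbox{for } x\in G,
$$
where $u\in C(G\times(-\infty,0])$ is caloric for $t<0$, $g\in\cO(\BB_D)$, and
$$
|u|\le Ce^{-\si\de^2/2},\qquad |g|\le Ce^{-\si\de^2/2}.
$$
The functions $u$ and $g$ depend measurably on $(\si,E)$.
\end{lem}

\begin{proof}
Choose $R\ge2(D+1)$ such that $\frac{\de^2}4\log\frac RD\ge D^2+\frac{\de^2}2$. If $\si\de^2\le2N$, take $u=0$ and $g=e^{-\si z^2}E$.

Otherwise, let $k=\lfloor\si\de^2/4\rfloor$, so that
\begin{equation}\label{k}
N+2k\le\si\de^2\le\si.
\end{equation}
By Cauchy's estimate, the homogeneous part $E_j$ of $E$ of degree $j$ satisfies $|E_j(z)|\le(|z|/R)^j$. Put $q=E_0+\dots+E_k$ and $g=e^{-\si z^2}(E-q)$. In $\BB_D$ we have
$$
|g|\le2e^{\si D^2}(D/R)^{k+1}\le2e^{-\si\de^2/2}.
$$

Let $\gamma$ be the standard Gaussian probability measure on $\RR^N$. For $-1/(4\si)<t\le0$, set $\theta=1+4\si t\in(0,1]$ and
$$
u(x,t)=\theta^{-N/2}e^{-\si|x|^2/\theta}\int_{\RR^N}q\Bigl(\frac x\theta+i\sqrt{\frac{-2t}\theta}\,\xi\Bigr)\,d\gamma(\xi).
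$$
Then $u(x,0)=e^{-\si|x|^2}q(x)$. If $q(z)$ is replaced by $e^{a\cdot z}$, the formula gives
$$
e^{a^2/4\si}\,\theta^{-N/2}\exp\Bigl(-\frac\si\theta\Bigl(x-\frac a{2\si}\Bigr)^2\Bigr),
$$
which is caloric. Differentiating in $a$ at $a=0$ shows that $u$ is caloric.

For $x\in G$, the argument of $q$ has modulus at most $(D+|\xi|/\sqrt\si)/\theta$. Moreover, $\int|\xi|^{2j}d\gamma\le(N+2j)^j\le\si^j$ for $j\le k$, by \eqref{k}. The inequalities of Minkowski and H\"older then bound the integral by
$$
\sum_{j=0}^k\Bigl(\frac{D+1}{R\theta}\Bigr)^j\le2\theta^{-k}.
$$
From \eqref{k} and $\theta^{-1}\le e^{1/\theta}$, we obtain
$$
|u(x,t)|\le2\,\theta^{-\si\de^2/2}e^{-\si\de^2/\theta}\le2e^{-\si\de^2/(2\theta)}.
$$
This is the required bound. It also shows that $u\to0$ uniformly in $G$ as $\theta\to0^+$. Hence $u$ remains caloric when extended by zero for $t\le-1/(4\si)$. Measurability is clear from the formulas.
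\end{proof}

\subsection{Convex sets of sources}
A product of Gaussians centered in $F$ is a multiple of a Gaussian centered in $\conv F$. This is where convexity is used in the next result. The reduction to a product domain is Oka's classical device.

\begin{prop}\label{prop:convex}
Let $F\subset\RR^N$ be closed and convex, and let $K$ be a compact set disjoint from $F$. Then every $h\in\cO(\cW(F))$ belongs to $\cR(K)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:ball}, we may assume that $F\ne\varnothing$. Choose a bounded open set $U\supset K$, $\de\in(0,1]$ and $\rho>0$ such that $\dist(U,F)>\de$ and $\ol U\subset B_\rho$. Let $R$ be given by Lemma \ref{lem:gaussian} with $D=3\rho+4$. Put $\BB=\BB_{R+2\rho+3}$ and $\ve=\de^2/4$.

(i) \textit{Extension to a product.} The compact set $\ol\BB\setminus\cW(F)$ is covered by the open sets $\{\re(z-y)^2<\ve\}$, $y\in F$. So there are $y_1,\dots,y_M\in F$ such that, with $w_j(z)=(z-y_j)^2$,
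\begin{equation}\label{polyhedron}
\{z\in\ol\BB:\re w_j(z)\ge\ve \mbox{ for all } j\}\subset\cW(F).
\end{equation}
Take $L>1+\max_j\max_{\ol\BB}|w_j|$, and let $Q=[\ve,L]+i[-L,L]$. Let $X\subset\CC^{N+M}$ be a convex open neighborhood of $\ol\BB\times Q^M$. By \eqref{polyhedron} and compactness, we can take $X$ so small that $(z,w(z))\in X$ implies $z\in\cW(F)$. The graph of $w=(w_1,\dots,w_M)$ meets $X$ in a closed complex submanifold. Theorem \ref{thm:cartan} then gives $H\in\cO(X)$ such that $H(z,w(z))=h(z)$ whenever $(z,w(z))\in X$.

(ii) \textit{Decomposition into Gaussians.} For $x\in U$, each $w_j(x)$ lies in the interval $(\de^2,L)$, and hence in the interior of $Q$. Thus
$$
h(x)=\frac1{(2\pi i)^M}\int_{(\pa Q)^M}\frac{H(x,\om)\,d\om_1\cdots d\om_M}{\prod_j(\om_j-w_j(x))}.
$$
If $\om_j$ is on the left side of $Q$, we write
$$
\frac1{\om_j-w_j(x)}=-\int_0^\infty e^{s_j\om_j}e^{-s_jw_j(x)}\,ds_j,\qquad |e^{s_j\om_j}|=e^{\ve s_j}.
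$$
If $\om_j$ is on one of the other three sides, then $|\om_j-w_j(z)|\ge1$ for all $z\in\BB$. We group the terms according to the set $J$ of indices for which $\om_j$ is on the left side. By Fubini's theorem, for $x\in U$,
\begin{equation}\label{superposition}
h(x)=E_\varnothing(x)+\sum_{J\ne\varnothing}\int_{(0,\infty)^J}\exp\Bigl(-\sum_{j\in J}s_jw_j(x)\Bigr)E_J(x,s)\,ds.
\end{equation}
Here $E_\varnothing$ and $E_J(\cdot,s)$ are holomorphic in $\BB$, and $E_J$ is continuous in $s$. Also, $|E_J(z,s)|\le Ce^{\ve\si}$ in $\BB$, where $\si=\sum_{j\in J}s_j$.

Put $y_s=\si^{-1}\sum_{j\in J}s_jy_j$. Then $y_s\in F$, by convexity, and
$$
\sum_{j\in J}s_jw_j(z)=\si(z-y_s)^2+\kappa_s,\qquad\kappa_s=\sum_{j\in J}s_j|y_j-y_s|^2\ge0.
$$

(iii) \textit{Summation.} We claim that the integrand in \eqref{superposition} equals $u_s(x,0)+g_s(x)$ in $U$, where $u_s\in C(U\times(-\infty,0])$ is caloric, $g_s\in\cO(\BB_{\rho+1})$, and
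$$
|u_s|,\ |g_s|\le Ce^{\ve\si-\si\de^2/2}=Ce^{-\si\de^2/4}.
$$
If $|y_s|\ge2\rho+3$, then $\re(z-y_s)^2\ge1$ in $\BB_{\rho+1}$, and we take $u_s=0$. If $|y_s|<2\rho+3$, then
$$
U\subset y_s+G,\qquad\BB_{\rho+1}\subset y_s+\BB_D,\qquad y_s+\BB_R\subset\BB,
$$
and the claim follows from Lemma \ref{lem:gaussian}, with the origin moved to $y_s$.

The bounds are integrable in $s$. Therefore $h=u(\cdot,0)+g$ in $U$, where $u\in C(U\times(-\infty,0])$ is caloric and $g\in\cO(\BB_{\rho+1})$. Since $\ol{\cE(B_\rho)}\subset\BB_{\rho+1}$, Lemma \ref{lem:ball} gives $g\in\cR(K)$. Hence $h\in\cR(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:description}]
Assume (i). The set $S$ of Lemma \ref{lem:splitting} is covered by finitely many closed balls disjoint from $K$, and (iii) follows. Clearly (iii) implies (ii). Since $\cR(K)$ is a linear space, Proposition \ref{prop:convex} shows that (ii) implies (i).

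Let $K$ be convex. Each point of $S$ lies outside the closure of some open ball containing $K$. Hence $S$ is covered by finitely many sets $\RR^N\setminus B^j$ with $B^j\supset K$, and (i) implies (iv). The converse follows from Lemma \ref{lem:ball}, applied in slightly smaller concentric balls.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:control}]
By Lemma \ref{lem:splitting} (ii) and property (b), the elements of $\cR(\ol\Om)$ restrict to elements of $\cR_T(\Om)$. By property (a), $\cR_T(\Om)\subset\cR(K)$ for every compact set $K\subset\Om$. Now apply Theorem \ref{thm:description}.
\end{proof}

\begin{rem}[Polyhedra]
Suppose that $\RR^N\setminus\Om=F_1\cup\dots\cup F_m$, with $F_j$ closed and convex. For a convex polyhedron, we can take one half-space for each face. Then the number of summands can be fixed. Every element of $\sum_j\cO(\cW(F_j))$ belongs to $\cR(K)$ for all compact sets $K\subset\Om$. Conversely, let $h$ have the latter property and let $\de>0$. By Lemma \ref{lem:splitting}, on $\{x\in\Om:\dist(x,\pa\Om)>\de\}$ we have $h=h_1+\dots+h_m$, with $h_j$ holomorphic for $|\eta|<\dist(x,F_j)-\de$.
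\end{rem}

\section{Rigidity results}\label{sec:rigidity}

In this section $N\ge2$, and $\Om$ is a bounded domain that is not a ball, unless otherwise stated. The obstruction to reachability arises over a point at which the distances to different parts of $\pa\Om$ agree.

\subsection{A point with several closest points}
For $x\in\RR^N$, let $\Pi(x)$ be the set of points of $\RR^N\setminus\Om$ closest to $x$, and let $d(x)$ be their distance from $x$.

\begin{lem}\label{lem:closest}
There is $x_0\in\Om$ such that $\Pi(x_0)$ has at least two points and lies in an affine hyperplane.
\end{lem}

\begin{proof}
We use the classical convex function
$$
\varphi(x)=\sup_{y\notin\Om}\Bigl(x\cdot y-\frac{|y|^2}2\Bigr)=\frac{|x|^2-d(x)^2}2.
$$
Its subdifferential at $x$ is the compact set $C_x=\conv\Pi(x)$. Let $p\in\Om$. Since $d$ is bounded, $\varphi(x)-p\cdot x$ attains its minimum, and it does so exactly at the points $x$ with $p\in C_x$. For such $x$ the set $\Pi(x)$ is not a singleton, because $p\in\Om$. In particular, $x\in\Om$.

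Suppose that the lemma is false. Then every $C_x$ that meets $\Om$ has non-empty interior, and that interior is contained in $\Om$. Moreover, the minimum point is unique for each $p$. Indeed, if $x\ne\tilde x$ were two minimum points, their midpoint would be a third. Every subgradient $y$ at the midpoint would satisfy $(y-p)\cdot(x-\tilde x)=0$, so the subdifferential would have empty interior.

Thus the non-empty sets $C_x\cap\Om$ form a partition of $\Om$ into relatively closed sets. There are countably many of them, since each has interior points. By Theorem \ref{thm:sierpinski}, applied along paths in $\Om$, there is only one. So $\Om\subset C_x$ for some $x\in\Om$. Then $\Om$ contains the open ball of radius $d(x)$ about $x$ and lies in its closure. Hence $\Om$ is a ball, a contradiction.
\end{proof}

Fix such a point $x_0$, and write $\Pi=\Pi(x_0)$ and $d=d(x_0)$. We place the origin at the midpoint of two distinct points $\pm a\in\Pi$, and rotate the axes so that $\Pi\subset\{y_N=0\}$. Then $0\in\Om$ and $|a|^2=d^2-|x_0|^2$.

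Choose $\eta_0\perp x_0$ with $|\eta_0|=d$. If the last coordinate of $x_0$ is zero, we take $\eta_0=d\,e_N$. The point $z_0=x_0+i\eta_0$ satisfies $z_0^2=-|a|^2$, and its last coordinate is not zero. Hence $z\mapsto(z'-z_0',\,z^2+|a|^2)$ has a holomorphic local inverse $Z$. For $\zeta$ near $0$,
$$
Z(\zeta)=z_0+(\zeta',\Psi(\zeta)),\qquad Z(\zeta)^2=\zeta_N-|a|^2,\qquad|\Psi(\zeta)|\le L|\zeta|,
$$
for some $L>0$. For $y\in\RR^N$, we then have
\begin{equation}\label{expansion}
(Z(\zeta)-y)^2-(z_0-y)^2=\zeta_N-2y'\cdot\zeta'-2y_N\Psi(\zeta).
\end{equation}

\subsection{A necessary condition}
The next lemma says that a certain average of a reachable state extends farther than holomorphy in $\cE(\Om)$ would predict. The contour deformation is of the kind used in local versions of Bochner's tube theorem. Let $I=[-1,1]^{N-1}$, and put
$$
\Lambda(\alpha)=\{\om\in\CC:|\om|<2,\ \re\om>\alpha\}.
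$$

\begin{lem}\label{lem:test}
There are $r>0$, $\ve\in(0,1/4]$ and a compact set $K\subset\Om$ with the following properties. The points
$$
z(\xi,\om)=Z\bigl(ir\xi,\ r(\om+|\xi|^2)\bigr),\qquad\xi\in I,\ \om\in\Lambda(\ve),
$$
lie in $\cE(\Om)$. If $h\in\cO(\cE(\Om))$ belongs to $\cR(K)$, then
$$
g(\om)=\int_Ih(z(\xi,\om))\,d\xi
$$
extends holomorphically from $\Lambda(\ve)$ to $\Lambda(-3\ve)$.
\end{lem}

\begin{proof}
(i) \textit{The constants.} The set $\Pi$ is compact, lies in $\{y_N=0\}$, and does not contain $0$. So there is $c\in(0,1]$ such that $\max_{j<N}|y_j|>c$ on $\Pi$. Put $\ve=c^2/4$, $M=2N+2$, and
$$
O=\bigl\{y\in\RR^N:\ \max_{j<N}|y_j|>c,\ \ 2LM|y_N|<\ve/2\bigr\}\supset\Pi.
$$
The function $\mu(y)=\re(z_0-y)^2=|x_0-y|^2-d^2$ is non-negative on $\pa\Om$, and vanishes there only on $\Pi$. Hence $\mu\ge2\mu_0$ on $\pa\Om\setminus O$, for some $\mu_0>0$.

Choose $r>0$ so small that the following hold for $|\zeta|\le rM$: the map $Z$ is defined, $|Z(\zeta)-z_0|<d/2$, and \eqref{expansion} has modulus less than $\mu_0$ for all $y\in\ol\Om$. Then choose $\de\in(0,d/2)$ so small that the collar $\Sigma=\{y\in\ol\Om:d(y)\le\de\}$ satisfies
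$$
\mu\ge-r\ve/2 \ \mbox{ on } \Sigma,\qquad\mu\ge\mu_0 \ \mbox{ on } \Sigma\setminus O.
$$
Set $K=\{x\in\Om:d(x)\ge\de\}$. The collar is the union of the closed sets
$$
F_0=\Sigma\setminus O,\qquad F_j^\pm=\{y\in\Sigma\cap\ol O:\pm y_j\ge c\},\quad j=1,\dots,N-1.
$$
By the choice of $r$, we have $Z(rw)\in\cW(F_0)$ whenever $|w|\le M$.

(ii) \textit{The contours.} Fix $j$ and a sign. For $0\le s\le c$, $\xi\in I$ and $|\om|<2$, define $w\in\CC^N$ by
\begin{equation}\label{contour}
w'=i\xi\mp s(1-\xi_j^2)\,e_j,\qquad w_N=\om-(w')^2.
\end{equation}
Then $|w|\le M$, and $Z(rw)=z(\xi,\om)$ when $s=0$. For $y\in F_j^\pm$,
\begin{align*}
\re(w_N-2y'\cdot w')&\ge\re\om+|\xi|^2-s^2(1-\xi_j^2)^2+2cs(1-\xi_j^2)\\
&\ge\re\om+\xi_j^2+cs(1-\xi_j^2)\ \ge\ \re\om+cs.
\end{align*}
By \eqref{expansion} and the definitions of $O$ and $\Sigma$, it follows that
\begin{equation}\label{gain}
\re(Z(rw)-y)^2\ge r\,(\re\om+cs-\ve)\quad\mbox{for } y\in F_j^\pm.
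\end{equation}
Taking $s=0$, we see that for $\om\in\Lambda(\ve)$ the point $z(\xi,\om)$ belongs to
$$
Y=\{x+i\eta\in\cW(\Sigma):|x-x_0|<d/2\}.
$$
The set $Y$ is open, connected and contained in $\cE(\Om)$. Its real points form the ball of radius $d/2$ about $x_0$, which lies in $K$.

(iii) \textit{The extension.} Apply Lemma \ref{lem:splitting} with $V=\Om$. Near $K$ we have $h=h_0+\sum_{j,\pm}h_j^\pm$, where $h_0\in\cO(\cW(F_0))$ and $h_j^\pm\in\cO(\cW(F_j^\pm))$. By analytic continuation, this identity holds in $Y$. Accordingly, $g=g_0+\sum_{j,\pm}g_j^\pm$ in $\Lambda(\ve)$. The term $g_0$ is holomorphic for $|\om|<2$, by step (i).

Consider $g_j^\pm$. Fix $\om\in\Lambda(\ve)$ and the variables $\xi_k$ with $k\ne j$. As $s$ increases from $0$ to $c$, formula \eqref{contour} deforms the path of $w_j$ and keeps its endpoints $\pm i$ fixed. By \eqref{gain}, $h_j^\pm(Z(rw))$ is a holomorphic function of $w_j$ near the region swept out. Cauchy's theorem gives
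$$
g_j^\pm(\om)=\frac1i\int_Ih_j^\pm(Z(rw))\,\frac{\pa w_j}{\pa\xi_j}\,d\xi,
$$
where $w$ is given by \eqref{contour} with $s=c$. By \eqref{gain}, the right-hand side is holomorphic in $\Lambda(\ve-c^2)=\Lambda(-3\ve)$.
\end{proof}

\subsection{Unreachable states}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Let $r$, $\ve$, $K$ be as in Lemma \ref{lem:test}. Take $p=0$, $\beta=|a|^2+r\ve$, and $h(z)=1/(z^2+\beta)$. On $\ol{\cE(\Om)}$ we have $\re(z-a)^2\ge0$ and $\re(z+a)^2\ge0$. Adding these gives $\re z^2\ge-|a|^2$. Thus $h\in\cO(\ol{\cE(\Om)})$.

For this function,
$$
g(\om)=\frac1r\int_I\frac{d\xi}{\om+\ve+|\xi|^2}.
$$
The integral is holomorphic in $\Lambda(-\ve)$. By monotone convergence, the modulus of its $N$-th derivative tends to infinity as $\om$ decreases to $-\ve$. So $g$ has no holomorphic extension to $\Lambda(-3\ve)$, and Lemma \ref{lem:test} shows that $h\notin\cR(K)$.

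For a ball, \eqref{sandwich} is the result of \cite{SW}. It also follows from Lemmas \ref{lem:splitting} and \ref{lem:ball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
Let $\Om$ be a ball. Theorem \ref{thm:description} (iv) and Lemma \ref{lem:ball} show that $\cR(\ol\Om)=\cO(\ol{\cE(\Om)})$, which is an algebra.

Otherwise, with $r$, $\ve$, $K$ as in Lemma \ref{lem:test}, put
$$
k_\pm(z)=\bigl[(z\mp a)^2-(z_0\mp a)^2+r\ve\bigr]^{-N}.
$$
Since $\re(z_0\mp a)^2=0$, the function $k_\pm$ is holomorphic in $\cW(\{\pm a\})\supset\cE(\Om)$. By \eqref{expansion}, the function $g$ associated with $k_+k_-$ is
$$
g(\om)=r^{-2N}\int_I\bigl[(\om+\ve+|\xi|^2)^2+4(a'\cdot\xi)^2\bigr]^{-N}d\xi.
$$
This integral is holomorphic in $\Lambda(-\ve)$, and it tends to $+\infty$ as $\om$ decreases to $-\ve$. Hence $k_+k_-\notin\cR(K)$.

Let $P(z)=x_0+\lambda(z-x_0)$. The vectors $\pm a-x_0$ are exterior normals to $\pa\Om$ at $\pm a$. So for $\lambda>1$ close to $1$ we have $P(\pm a)\notin\ol\Om$ and $P(K)\subset\Om$. The functions $k_\pm\circ P^{-1}$ are holomorphic in $\cW(\{P(\pm a)\})$, and thus belong to $\cR(\ol\Om)$ by Theorem \ref{thm:description}. By parabolic scaling, their product does not belong to $\cR(P(K))$.
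\end{proof}

\begin{rem}
(i) Let $\Om$ be the rectangle $(-\ell,\ell)\times(-1,1)$, or the ellipse inscribed in it, with $\ell>1$. We can take $x_0=0$. Thus $1/(|x|^2+\beta)$ is unreachable for some $\beta>1$, although it is holomorphic near $\ol{\cE(\Om)}$ for every $\beta>1$.

(ii) If $\Om$ is not a ball, \eqref{sandwich} cannot be repaired by using another domain $W\subset\CC^N$ containing $\Om$. Indeed, the functions $1/((z-y)^2-i\alpha)$, with $y\notin\ol\Om$ and $\alpha\in\RR$, are reachable by Corollary \ref{cor:control}. If they all extend to $W$, then $\re(z-y)^2$ does not vanish in $W$, and so it is positive there. Hence $W\subset\ol{\cE(\Om)}$, and the unreachable function of Theorem \ref{thm:balls} belongs to $\cO(\ol W)$.
\end{rem}

\appendix

\section{Auxiliary results}\label{app}

The following known theorems were used in Lemma \ref{lem:splitting}, Proposition \ref{prop:convex} and Lemma \ref{lem:closest}, respectively.

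\begin{thm}[Jones \cite{Jo}]\label{thm:jones}
For every $b>0$, the operator $\pa_t-\Delta$ has a fundamental solution in $\RR^N\times\RR$ whose support lies in $\RR^N\times[0,b]$.
\end{thm}

\begin{thm}[{Oka--Cartan, see \cite[Section 7.4]{Ho}}]\label{thm:cartan}
Let $X\subset\CC^n$ be open and convex. Every holomorphic function on a closed complex submanifold of $X$ is the restriction of a holomorphic function on $X$.
\end{thm}

\begin{thm}[Sierpi\'nski \cite{Si}]\label{thm:sierpinski}
If $[0,1]$ is the union of countably many pairwise disjoint closed sets, then only one of them is non-empty.
\end{thm}

\end{document}
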